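\documentclass[12pt,oneside]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\def\NP{{\mathbf{NP}}}
\def\DP{{\mathbf{DP}}}
\def\MZ{{\mathbb{Z}}}
\def\MF{{\mathbb{F}}}
\def\wO{{\widetilde{O}}}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lcm}{lcm}

\title{The complexity of one-variable equations over the lamplighter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solvability of one-variable equations over the lamplighter group $\MZ_2\wr\MZ$ is $\NP$-complete, and that the same holds for every nontrivial finite abelian group of lamps. Shortest solutions over $\MZ_2\wr\MZ$ can be exponentially long. Nevertheless, we give a Las Vegas algorithm that decides an equation of length $n$ in expected time $\exp(O((n\log n)^{2/3}))$ in the worst case and in linear time on average. The randomized Exponential Time Hypothesis excludes time $\exp(n^{1/2-\varepsilon})$, and our algorithm attains the exponent $1/2$ if a conjecture of Erd\H{o}s on the prime factors of $2^d-1$ holds.
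\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ with a finite generating set $X$. A \emph{one-variable equation} over $G$ is an expression $w=1$, where $w$ is a group word in $X$ and an unknown $x$. An element $g\in G$ is a \emph{solution} if substituting $g$ for $x$ turns $w$ into the identity. The size of the equation is the length $|w|$. We are concerned with the following problem, mainly for the lamplighter group $L_2=\MZ_2\wr\MZ$.

\medskip
\noindent
\begin{tabularx}{\textwidth}{@{}lX}
\hline\hline
\multicolumn{2}{@{}l}{\textsc{Solvability of one-variable equations} $(\DP_1(G))$.}\\
\textbf{In:} & A group word $w$ over $X\cup\{x\}$.\\
\textbf{Question:} & Does $w=1$ have a solution in $G$?\\
\hline\hline
\end{tabularx}

\subsection{Equations in the lamplighter and similar groups}

Systems of equations over $\MZ\wr\MZ$ are undecidable \cite{MR,Dong}. M.~Catli and A.~Myasnikov \cite{CM} extend this to many other wreath products and list $L_2$ as an open case. A.~Ushakov and C.~Weiers \cite{UWe} proved that solvability of quadratic equations over $L_2$, with an unbounded number of variables, is $\NP$-complete.

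The closest work to ours is by A.~Ushakov and Y.~Wang. In \cite{UW1} they reduced $\DP_1(L_2)$ to a divisibility problem for Laurent polynomials with an integer parameter, and decided that problem in super-exponential time. The revised version \cite{UW2} uses division of bivariate polynomials to obtain an exponential-time algorithm and membership in $\NP$. Both versions give a nearly quadratic bound for the generic-case complexity.

\subsection{Our contribution}

Our first result identifies the complexity class of the problem. For $L_2$ the new part is hardness.

\begin{main}\label{th:A}
$\DP_1(L_2)$ is $\NP$-complete. More generally, $\DP_1(A\wr\MZ)$ is $\NP$-complete for every nontrivial finite abelian group $A$.
\end{main}

Next, we improve both running times of \cite{UW2}. The worst case becomes subexponential, and the generic bound becomes a linear bound on the average over all inputs.

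\begin{main}\label{th:B}
There is a Las Vegas algorithm for $\DP_1(L_2)$ whose expected running time is
\begin{itemize}
\item[(a)] $\exp(O((n\log n)^{2/3}))$ on every word of length $n$;
\item[(b)] $O(n)$ on a uniformly random reduced word of length $n$.
\end{itemize}
\end{main}

The best possible exponent in (a) depends on a question in number theory. Let $\nu(d)$ be the number of primes modulo which $2$ has order $d$, and put
$$
\gamma_-=\liminf_{d\to\infty}\frac{\log\nu(d)}{\log d},\qquad
\gamma_+=\limsup_{d\to\infty}\frac{\log\nu(d)}{\log d},\qquad
\theta(\gamma)=\frac{1+\gamma}{2+\gamma}.
$$
We have $0\le\gamma_-\le\gamma_+\le1$. P.~Erd\H{o}s \cite{Er76} conjectured that $\nu(d)=d^{o(1)}$, that is, $\gamma_+=0$. The \emph{randomized Exponential Time Hypothesis} (rETH) states that, for some $\varepsilon>0$, no bounded-error algorithm decides 3-SAT with $v$ variables in time $O(2^{\varepsilon v})$.

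\begin{main}\label{th:C}
\begin{itemize}
\item[(a)] The algorithm of Theorem~\ref{th:B} runs in expected time at most $\exp(n^{\theta(\gamma_+)+o(1)})$ on every word of length $n$.
\item[(b)] Assume rETH. If $\eta<\theta(\gamma_-)$, in particular if $\eta<1/2$, then no bounded-error algorithm solves $\DP_1(L_2)$ in time $\exp(O(n^\eta))$.
\end{itemize}
\end{main}

So, under rETH, the algorithm has the optimal exponent whenever $\log\nu(d)/\log d$ has a limit, and Erd\H{o}s's conjecture makes that exponent $1/2$. We do not close the gap between $1/2$ and $2/3$ without a hypothesis on $\nu$. By (b), any exponent below $2/3$ would either refute rETH or prove $\gamma_-<1$, and we know of no proof of the latter.

Finally, Theorem~\ref{th:B}(a) cannot be obtained by searching through solutions. Let $S(n)$ be the least number such that every solvable equation over $L_2$ of length at most $n$ has a solution of word length at most $S(n)$.

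\begin{main}\label{th:D}
$2^{(2/5-o(1))n}\le S(n)\le 2^{(1/2+o(1))n}$.
\end{main}

Here the point is the lower bound. The upper bound comes from the method of \cite{UW2}.

\subsection{Study of one-variable equations and related methods}

Over free groups, one-variable equations are solvable in cubic time \cite{FJ}, while over some nilpotent groups they are undecidable \cite{Repin}. Theorem~\ref{th:A} places $L_2$ between these extremes.

Several of our tools are borrowed. Storing an assignment in the residues of a single integer goes back to L.~Stockmeyer and A.~Meyer \cite{SM}. The idea was applied to polynomial divisibility by D.~Plaisted \cite{Pl} and to zeros of linear recurrences by V.~Blondel and N.~Portier \cite{BP}. To reach the exponent $1/2$ we use primitive prime divisors as moduli and route the constraints through a Bene\v{s} network \cite{Benes}. Deriving an average-case bound from a fast generic test and a subexponential worst-case algorithm is a strategy of \cite{KMSS}. Here the generic test fails with polynomially small probability, so a finer analysis is required.

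\subsection{Model of computation}

Running times refer to a random-access machine with words of $O(\log n)$ bits. A \emph{Las Vegas} algorithm may toss coins but never gives a wrong answer. The notation $\wO$ hides powers of $\log n$.

\subsection{Outline}

Section~\ref{se:prelim} collects facts on polynomials and finite fields. Sections~\ref{se:translation} and~\ref{se:witnesses} recall, with proofs, the approach of \cite{UW1,UW2} in the form we need, and prove Theorem~\ref{th:D}. The algorithm is described in Section~\ref{se:algorithm}, and the lower bounds are proved in Section~\ref{se:hardness}. Section~\ref{se:average} treats the average case, and Section~\ref{se:lamps} treats other lamp groups.

\section{Preliminaries: Laurent polynomials and finite fields}
\label{se:prelim}

\subsection{Parametric polynomials}

Let $K$ be a field. The \emph{span} of a nonzero $f\in K[z^\pm]$ is the difference between its largest and smallest exponents. For nonzero $F\in K[z^\pm,y^\pm]$ define $\spn_zF$ and $\spn_yF$ in the same way. All spans are additive under multiplication.

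The coefficients of the powers of $y$ in $F$ are its \emph{columns}. Their greatest common divisor, normalized to a monic polynomial with nonzero constant term, is the \emph{content} of $F$. We call $F$ \emph{primitive} if its content is $1$. For $\delta\in\MZ$ put
$$F_\delta=F(z,z^\delta).$$
Divisibility always refers to Laurent polynomial rings, and $0\mid0$.

\begin{lemma}\label{le:span}
Let $F\ne0$, $\spn_zF\le H$ and $|\delta|>H$. Then $F_\delta\ne0$ and
$$|\delta|\spn_yF-H\ \le\ \spn F_\delta\ \le\ |\delta|\spn_yF+H.$$
\end{lemma}

\begin{proof}
Distinct monomials $z^iy^j$ of $F$ give distinct exponents $i+j\delta$, so nothing cancels. The extreme exponents come from the extreme columns.
\end{proof}

\begin{lemma}[cf.\ \cite{UW2}]\label{le:remainder}
Let $P$ be primitive, $P\nmid N$, and $\spn_zP,\spn_zN\le H$. Put $\Delta=\max(0,\spn_yN-\spn_yP+1)$. If $P_\delta\mid N_\delta$, then $|\delta|\le(\Delta+2)H$.
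\end{lemma}

\begin{proof}
After multiplying by monomials, $P$ and $N$ lie in $K[z,y]$, are not divisible by $y$, and have $z$-degree at most $H$. As $P$ is primitive and not a unit, $r=\deg_yP\ge1$. Let $\ell(z)$ be the leading column of $P$. Then $\Delta$ steps of pseudo-division give
$$\ell^\Delta N=SP+R,\qquad \deg_yR<r,\qquad \deg_zR\le(\Delta+1)H.$$
By Gauss's lemma $R\ne0$. If $|\delta|>(\Delta+2)H$, then Lemma~\ref{le:span} shows that $R_\delta,P_\delta\ne0$ and
$$\spn R_\delta\le(r-1)|\delta|+(\Delta+1)H<r|\delta|-H\le\spn P_\delta.$$
Hence $P_\delta\nmid R_\delta$, and so $P_\delta\nmid N_\delta$.
\end{proof}

\subsection{Complexity of operations}

Products, remainders and greatest common divisors in $\MZ_2[z]$ can be computed in nearly linear time \cite{GG}. So, for polynomials over $\MZ_2$ with $\spn_z\le h$ and $\spn_y\le m$, we can compute contents, test divisibility and find exact quotients in time $\wO((h+1)(m+1))$. Indeed, after normalization a quotient can be read off from the substitution $y=z^{h+1}$ and checked by one multiplication.

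We use the following published results, in which the prime $p$ is fixed.
\begin{itemize}
\item[(F1)] The field $\MF_{p^d}$ can be constructed, and polynomials over it can be factored, in deterministic time polynomial in $d$ and the degree \cite{Sh90,Ber}. In particular, embeddings between such fields can be found in polynomial time.
\item[(F2)] In deterministic time $d^{O(1)}$ one can list a subset of $\MF_{p^d}^*$ that contains a generator of this group \cite{Sh92}.
\item[(F3)] Discrete logarithms to the base of a generator of $\MF_{p^d}^*$ can be computed in expected time $(pd)^{2\log_2d+O(1)}$ \cite[Theorem~1.1]{KW}.
\item[(F4)] For every $d>6$ there is a prime modulo which $p$ has order $d$ \cite{Zs}.
\end{itemize}
A prime as in (F4) is congruent to $1$ modulo $d$ and divides $p^d-1$. It follows that
\begin{equation}\label{eq:nu}
1\le\nu(d)\ \text{ for }d>6,\qquad \nu(d)\le d/\log_2(d+1)\ \text{ for all }d.
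\end{equation}

\begin{lemma}\label{le:dlog}
Given $\alpha,\beta\in\MF_{2^d}^*$ with $d\le n$, a Las Vegas algorithm finds, in expected time $n^{O(\log n)}$, the order $T$ of $\alpha$ and the residue class modulo $T$ of the solutions of $\alpha^\delta=\beta$, or reports that there is no solution.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set from (F2). For each $\xi\in\Sigma$ start a process that runs (F3) with base $\xi$ on all elements of $\Sigma\cup\{\alpha,\beta\}$ and checks the answers. Interleave these processes until one of them succeeds. Since some $\xi$ is a generator, this takes expected time $n^{O(\log n)}$. The powers of the successful base include $\Sigma$, so that base is a generator. What remains is a linear congruence modulo $2^d-1$.
\end{proof}

\section{One-variable equations: translation to parametric polynomials}
\label{se:translation}

We write elements of $L_2$ as pairs $(f,\delta)\in\MZ_2[z^\pm]\times\MZ$, with
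$$(f,\delta)(f',\delta')=(f+z^\delta f',\delta+\delta').$$
The generators are $a=(1,0)$ and $t=(0,1)$. For a word $u$ in $a,t,x$, let $\sigma_t(u)$ and $\sigma_x(u)$ be its exponent sums, and put $\mu(u)=z^{\sigma_t(u)}y^{\sigma_x(u)}$. With sums running over the prefixes of $w$ of the indicated form, define
$$
\num(w)=\sum_{ua}\mu(u)-\sum_{ua^{-1}}\mu(u),\qquad
\den(w)=\sum_{ux}\mu(u)-\sum_{ux^{-1}}\mu(ux^{-1}).
$$
These polynomials have integer coefficients. We denote their reductions modulo $2$ by $N$ and $D$. Induction on $|w|$ shows that the value of $w$ at $x=(f,\delta)$ is
\begin{equation}\label{eq:value}
\bigl(N_\delta+D_\delta f,\ \ \sigma_t(w)+\delta\sigma_x(w)\bigr).
\end{equation}
Thus $w=1$ is solvable if and only if it has a \emph{witness}, meaning an integer $\delta$ with
$$\sigma_t(w)+\delta\sigma_x(w)=0\quad\text{and}\quad D_\delta\mid N_\delta.$$

The values of $\sigma_t$ on the prefixes of $w$ fill an interval of $h+1$ integers, and those of $\sigma_x$ fill an interval of $m+1$ integers. We call these intervals the \emph{ranges} of $\sigma_t$ and $\sigma_x$. The exponents of $N$ and $D$ lie in their product.

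Call $w$ \emph{balanced} if $\sigma_t(w)=\sigma_x(w)=0$. An unbalanced word has at most one witness, namely $-\sigma_t(w)/\sigma_x(w)$, whose absolute value is at most $h$. For a balanced word we have
$$h+m\le|w|/2\quad\text{and}\quad (1+z)\mid D.$$
The divisibility holds because $\sigma_x$ passes from $j$ to $j+1$ as often as from $j+1$ to $j$, so that $D(1,y)=0$.

We also need to go from polynomials back to words.

\begin{lemma}\label{le:realize}
Fix $p$. Let $c\in\MZ[z]$ and $Q\in\MZ[z,y]$ have coefficients in $\{0,\dots,p-1\}$ and $z$-degree at most $k$, where $k\ge1$, and let $\deg_yQ\le6$. In polynomial time one can write down a balanced word $w$ of length $O(k)$ with $\den(w)=(1-z)c$ and $\num(w)=(1-z)Q$.
\end{lemma}

\begin{proof}
On balanced words, $\num$ and $\den$ are additive under concatenation, and passing from $u$ to $x^jux^{-j}$ multiplies both by $y^j$. For $g=\sum_{i=0}^kg_iz^i$, the word
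$$u^{[g]}=u^{g_0}\,t\,u^{g_1}\,t\cdots t\,u^{g_k}\,t^{-k}$$
multiplies both by $g$. The words $u=xtx^{-1}t^{-1}$ and $v=ata^{-1}t^{-1}$ have $(\num,\den)$ equal to $(0,1-z)$ and $(1-z,0)$, respectively. If $Q=\sum_jq_j(z)y^j$, take $w=u^{[c]}\prod_{j=0}^6x^jv^{[q_j]}x^{-j}$.
\end{proof}

\section{Properties of witnesses}
\label{se:witnesses}

Let $w$ be balanced. If $D\ne0$, write $D=cP$, where $c$ is the content of $D$ and $P$ is primitive. Then $(1+z)\mid c$, $\deg c\le h$ and $\spn_zP\le h$.

\begin{proposition}[cf.\ \cite{UW2}]\label{pr:cases}
Let $W$ be the set of witnesses of a balanced word.
\begin{itemize}
\item[(a)] If $D=0$, then $W=\MZ$ when $N=0$, and $W\subseteq[-h,h]$ otherwise.
\item[(b)] If $D\ne0$ and $P\nmid N$, then $|\delta|\le(\Delta+2)h$ for all $\delta\in W$, where $\Delta\le m$ is as in Lemma~\ref{le:remainder}.
\item[(c)] If $D\ne0$ and $N=PQ$, then $W=\{\delta: P_\delta=0\}\cup\{\delta: c\mid Q_\delta\}$. The first set lies in $[-h,h]$, and the second is periodic with period at most $2^h$.
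\end{itemize}
\end{proposition}

\begin{proof}
Parts (a) and (b) follow from Lemmas~\ref{le:span} and~\ref{le:remainder}. In (c), if $P_\delta=0$ then $D_\delta=N_\delta=0$, and otherwise $P_\delta$ can be cancelled. The order of the unit $z$ in the ring $\MZ_2[z]/(c)$ is a period of the second set.
\end{proof}

\begin{corollary}[\cite{UW2}]\label{co:NP}
$\DP_1(L_2)$ belongs to $\NP$.
\end{corollary}

\begin{proof}
A solvable equation of length $n$ has a witness with
\begin{equation}\label{eq:bound}
|\delta|\le\max(n^2,2^{n/2}).
\end{equation}
A witness with $|\delta|\le n^2$ is checked directly. A larger one is needed only in case (c), where $c\mid Q_\delta$ is checked by repeated squaring in $\MZ_2[z]/(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:D}]
Take a witness satisfying \eqref{eq:bound}. Put $f=N_\delta/D_\delta$, or $f=0$ if $D_\delta=0$. The exponents of $f$ are $O(n(1+|\delta|))$ in absolute value, and the same bound holds for the word length of the solution $(f,\delta)$. This proves the upper bound.

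For large $d$ there are $\varphi(2^d-1)/d\ge2^d/d^2$ irreducible polynomials $g\in\MZ_2[z]$ of degree $d$ modulo which $z$ has order $2^d-1$. By Hoeffding's inequality, only $o(2^d/d^2)$ polynomials of degree $d+1$ have more than $d/2+d^{2/3}$ terms. So we can choose $g$ with
$$(1+z)g=z^{i_1}+\dots+z^{i_{2s}},\qquad 0=i_1<\dots<i_{2s}=d+1,\qquad 2s\le d/2+d^{2/3}.$$
Consider the following word, in whose first factor $x$ and $x^{-1}$ alternate:
$$w=\bigl(x\,t^{i_2-i_1}x^{-1}t^{i_3-i_2}x\cdots x^{-1}t^{-d-1}\bigr)\bigl(x^2atat^{-1}x^{-2}\bigr)\bigl(tatat^{-2}\bigr).$$
It is balanced, its length is at most $(5/2+o(1))d$, and it has $D=(1+z)g$ and $N=(1+z)(y^2+z)$. Hence $\delta$ is a witness exactly when $2\delta\equiv1\pmod{2^d-1}$. So the equation is solvable, and every solution has word length at least $|\delta|\ge2^{d-1}-1$.
\end{proof}

\section{Divisibility can be decided in subexponential time}
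\label{se:algorithm}

Only case (c) of Proposition~\ref{pr:cases} is difficult. Each irreducible factor of $c$ confines $\delta$ to a few residue classes. We show that a small set of factors already determines the odd part of the period.

\subsection{Independent factors}

For an irreducible $g\ne z$ in $\MZ_2[z]$, let $T_g$ be the order of $z$ modulo $g$. It divides $2^{\deg g}-1$. Call a set $J$ of such polynomials \emph{independent} if
$$T_g\nmid\lcm\{T_{g'}:g'\in J\setminus\{g\}\}\quad\text{for every }g\in J.$$
Note that $1+z$ belongs to no independent set. Let $r(c)$ be the largest size of an independent set of factors of $c$. Put $E(u)=\sum_{d\le u}\nu(d)$.

\begin{lemma}\label{le:independent}
If $J$ is independent and its members have total degree $\kappa$, then $|J|\le E(u)+\kappa/u$ for every $u\ge1$. In particular, $\kappa\ge(|J|/2)^{3/2}$.
\end{lemma}

\begin{proof}
For each $g\in J$ some prime $\ell_g$ divides $T_g$ to a higher power than it divides any other $T_{g'}$ with $g'\in J$. These primes are distinct, and the order of $2$ modulo $\ell_g$ is at most $\deg g$. So at most $E(u)$ members of $J$ have degree at most $u$. At most $\kappa/u$ members have larger degree. For the last claim use $E(u)\le u^2$, which follows from \eqref{eq:nu}, with $u=\kappa^{1/3}$.
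\end{proof}

\begin{proposition}\label{pr:finite}
Let $c\in\MZ_2[z]$ satisfy $c(0)=1$, let $Q\in\MZ_2[z^\pm,y^\pm]$, and suppose that $\deg c$ and the spans of $Q$ are at most $n$. A Las Vegas algorithm decides whether $c\mid Q_\delta$ for some $\delta\in\MZ$ in expected time $n^{O(r(c)+\log n)}$.
\end{proposition}

\begin{proof}
We may assume $Q\ne0$. Factor $c$, and cancel the common factors of $c$ and $Q$. This preserves the condition $c\mid Q_\delta$ and does not increase $r(c)$. If now $c=1$, accept.

For each irreducible factor $g$ of $c$, let $\alpha_g$ be the image of $z$ in the field $\MZ_2[z]/(g)$. The polynomial $Q(\alpha_g,y)$ is nonzero, so it has at most $n$ nonzero roots in this field. By (F1) and Lemma~\ref{le:dlog} we can compute $T_g$ and the set
$$\Lambda_g=\{\delta\bmod T_g: Q(\alpha_g,\alpha_g^\delta)=0\},\qquad|\Lambda_g|\le n.$$

Let $T$ be the least common multiple of all the $T_g$. It is odd. Discard factors one at a time, as long as the least common multiple of the remaining orders is still $T$. This leaves an independent set $J$. Let $2^s$ be the least power of two with $2^s\ge n$. Then $c$ divides $(z^T-1)^{2^s}=z^{2^sT}-1$, so the condition $c\mid Q_\delta$ depends only on $\delta$ modulo $2^sT$.

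Now run through all choices of a residue modulo $2^s$ and of an element of $\Lambda_g$ for each $g\in J$. There are at most $2n^{|J|+1}$ choices. Each choice is either inconsistent or determines one class modulo $2^sT$. The Chinese remainder algorithm finds this class, and repeated squaring tests it, in polynomial time. Every class with $c\mid Q_\delta$ arises from one of the choices.
\end{proof}

\subsection{The algorithm}
\label{se:steps}

On input $w$ of length $n$ proceed as follows.
\begin{enumerate}
\item Compute $\sigma_t(w)$, $\sigma_x(w)$, $h$ and $m$. If $w$ is balanced, go to step (2). Otherwise reject unless $\sigma_x(w)$ is a nonzero divisor of $\sigma_t(w)$. If it is, test $\delta=-\sigma_t(w)/\sigma_x(w)$ and stop.
\item Find which case of Proposition~\ref{pr:cases} applies. Test every $\delta$ with $|\delta|\le(\Delta+2)h$, where we set $\Delta=0$ in cases (a) and (c). Accept if a witness is found. Otherwise reject in cases (a) and (b).
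\item If $c=1+z$, accept exactly when $Q(1,1)=0$. Otherwise apply Proposition~\ref{pr:finite}.
\end{enumerate}
The algorithm is correct by Proposition~\ref{pr:cases}. Once $N$ and $D$ are stored as arrays, testing one value of $\delta$ takes time $\wO((m+1)(h+1+|\delta|))$. Hence the test in step (1) and the whole of step (2) take time
\begin{equation}\label{eq:cost}
O(n)+\wO\bigl((h+1)(m+1)\bigr)\quad\text{and}\quad O(n)+\wO\bigl((\Delta+2)^2(h+1)^2(m+1)\bigr),
\end{equation}
respectively. Both bounds are polynomial in $n$.

\begin{proof}[Proof of Theorems~\ref{th:B}(a) and~\ref{th:C}(a)]
The expected running time is $n^{O(r(c)+\log n)}$, and $r(c)\le E(u)+n/u$ by Lemma~\ref{le:independent}. By \eqref{eq:nu}, $E(u)=O(u^2/\log u)$. Taking $u=(n\log n)^{1/3}$ gives $r(c)\log n=O((n\log n)^{2/3})$. We also have $E(u)\le u^{1+\gamma_++o(1)}$. Taking $u=n^{1/(2+\gamma_+)}$ gives $r(c)\le n^{\theta(\gamma_+)+o(1)}$.
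\end{proof}

\section{Divisibility is $\NP$-hard}
\label{se:hardness}

We reduce from graph $3$-colourability. This problem is $\NP$-complete. Under rETH it has no bounded-error algorithm with running time $2^{o(M)}$ on graphs with $M$ edges, by the sparsification lemma \cite{IPZ}.

Each variable will be stored using an element of a finite field of some degree $d$. A constraint between two variables then needs a field of degree $\lcm(d,d')$. To keep this small, we first rewrite the problem so that every constraint joins two variables with nearly the same label.

\subsection{Routing}

Put $[B]=\{1,\dots,B\}$. Call two points of $[B]^k$ \emph{close} if they differ in at most one coordinate. The next lemma is the classical construction of \cite{Benes}.

\begin{lemma}\label{le:route}
Every permutation $\rho$ of $[B]^k$ is a product of $2k-1$ permutations, each of which sends every point to a close point. For fixed $k$ the factors can be found in polynomial time.
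\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Otherwise write $[B]^k=[B]\times Y$. For every $u=(b,v)$, with $\rho(u)=(b',v')$, join $v$ in one copy of $Y$ to $v'$ in a second copy. This bipartite multigraph is $B$-regular. By K\"onig's theorem it has a proper edge colouring $\chi$ with colours in $[B]$, which can be found by repeatedly removing perfect matchings. Each of the three maps
$$(b,v)\mapsto(\chi(u),v)\mapsto(\chi(u),v')\mapsto(b',v')$$
is a permutation. The outer two change only the first coordinate. The middle one preserves each slice $\{b\}\times Y$, and we apply induction in all slices at once.
\end{proof}

Fix $k\ge2$, and put $\lambda=2k-1$. Given a graph with $M\ge1$ edges, let $B$ be the least even number with $B^k\ge2M$, so that $B^k=\Theta(M)$. Place the $2M$ half-edges at distinct points of $[B]^k$ so that the two halves of each edge are close. This is possible because $B$ is even.

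Let $\rho$ permute cyclically the half-edges at each vertex and fix the unused points. Write $\rho=\rho_\lambda\circ\dots\circ\rho_1$ as in Lemma~\ref{le:route}. Introduce a variable $(u,l)$ with values in $\{0,1,2\}$ for each $u\in[B]^k$ and each $l$ modulo $\lambda$. Impose the following constraints:
\begin{itemize}
\item $(u,l-1)$ and $(\rho_l(u),l)$ have equal values, for all $u$ and $1\le l\le\lambda$;
\item $(u,0)$ and $(u',0)$ have different values whenever $u,u'$ are the halves of an edge.
\end{itemize}
The equalities force $(u,0)$ and $(\rho(u),0)$ to agree, and any values on layer $0$ with this property extend to the other layers. So the system is satisfiable if and only if the graph is $3$-colourable. There are $O(B^k)$ constraints, and each joins variables whose points are close. Every variable occurs in a constraint. Since $\lambda\ge3$, no two constraints join the same pair of variables.

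\subsection{Encoding the constraints}

\begin{proposition}\label{pr:encode}
Fix a prime $p$ and an integer $k\ge2$. From a graph with $M$ edges one can compute, in deterministic polynomial time, a monic $c\in\MZ_p[z]$ and $Q\in\MZ_p[z,y]$ with
$$c(0)\ne0,\qquad\deg_zQ<\deg c=O(M^{2+2/k}),\qquad\deg_yQ\le6,$$
such that the graph is $3$-colourable if and only if $c\mid Q_\delta$ for some $\delta\in\MZ$.
\end{proposition}

\begin{proof}
Label the first $kB$ primes greater than $B$ as $q_{j,b}$, where $j\in[k]$ and $b\in[B]$. They are odd and of size $O(B\log B)$. To the variable $v=(u,l)$, where $0\le l<\lambda$, assign
\begin{equation}\label{eq:degree}
d_v=2^l\prod_{j=1}^kq_{j,u_j}.
\end{equation}
These numbers are distinct and greater than $6$. If a constraint joins $v$ and $v'$, then
\begin{equation}\label{eq:lcm}
\lcm(d_v,d_{v'})=O((B\log B)^{k+1})=O(B^{k+2}).
\end{equation}

\emph{Step 1: elements $\zeta_v\in\MF_{p^{d_v}}^*$ with pairwise coprime orders $o_v>2$.}
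Let $d=d_v$, and let $L$ be the largest divisor of $p^d-1$ coprime to $\prod_{i<d}(p^i-1)$. It is found by repeated gcd computations. Its prime factors are the primes modulo which $p$ has order $d$, so $L>1$ by (F4). Hence $\zeta_v=\xi^{(p^d-1)/L}\ne1$ for some $\xi$ in the set given by (F2). The order $o_v$ of $\zeta_v$ divides $L$ and exceeds $d$. Since the $d_v$ are distinct, the $o_v$ are pairwise coprime. We never need to compute them.

\emph{Step 2: one irreducible factor for each constraint.}
Suppose that a constraint joins $v$ and $v'$. Embed both fields into the field of degree $\lcm(d_v,d_{v'})$. The element $\alpha=\zeta_v\zeta_{v'}$ has order $o_vo_{v'}$, and $\zeta_v,\zeta_{v'}$ are powers of $\alpha$. Let $g\in\MZ_p[z]$ be the minimal polynomial of $\alpha$. Put
$$G(y)=\prod_{(i,i')}\bigl(y-\zeta_v^{\,i}\zeta_{v'}^{\,i'}\bigr),$$
where the product runs over the three or six pairs of values that the constraint allows. By linear algebra we express the coefficients of $G$ as elements of $\MZ_p(\alpha)=\MZ_p[z]/(g)$. As $o_v$ and $o_{v'}$ are coprime,
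\begin{equation}\label{eq:allowed}
G(\alpha^\delta)=0\iff(\delta\bmod o_v,\ \delta\bmod o_{v'})\text{ is an allowed pair}.
\end{equation}

\emph{Step 3: combining the constraints.}
The order of $\alpha$ determines the pair $\{v,v'\}$, so different constraints have different polynomials $g$. Let $c$ be their product. By \eqref{eq:lcm}, $\deg c=O(B^{2k+2})=O(M^{2+2/k})$. Apply the Chinese remainder theorem column by column to get $Q$ with $Q\equiv G\pmod g$ for every constraint.

By \eqref{eq:allowed}, $c\mid Q_\delta$ holds exactly when the residues $\delta\bmod o_v$ lie in $\{0,1,2\}$ and satisfy all the constraints. Since the $o_v$ are pairwise coprime, every assignment arises from some $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A} for $L_2$]
Apply Proposition~\ref{pr:encode} with $p=2$, and then Lemma~\ref{le:realize}. We get a balanced word of length $O(M^{2+2/k})$ whose witnesses are the $\delta$ with $c\mid Q_\delta$. So $\DP_1(L_2)$ is $\NP$-hard. It lies in $\NP$ by Corollary~\ref{co:NP}.
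\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}(b)]
Suppose that $\DP_1(L_2)$ can be solved in time $\exp(O(n^\eta))$. If $\eta<1/2$, choose $k$ with $(2+2/k)\eta<1$. The reduction above then decides $3$-colourability in time $2^{o(M)}$, contrary to rETH.

Now let $1/2\le\eta<\theta(\gamma_-)$. Choose $0<\gamma<\gamma_-$ with $\eta<\theta(\gamma)$. Then choose $k$ so large that $k'=\lfloor\gamma k\rfloor\ge1$ and
$$\eta(2k+k'+2)<k+k'.$$
Build the constraint system on the cube $[B]^{k+k'}$, so that $M=\Theta(B^{k+k'})$. Define $d_v$ by \eqref{eq:degree}, using only the first $k$ coordinates. Then \eqref{eq:lcm} still holds.

Each value $d$ is now shared by $B^{k'}$ variables. For large $B$ we have $\nu(d)\ge d^\gamma\ge B^{k'}$. So we can give the variables distinct primes $o_v$ such that $2$ has order $d_v$ modulo $o_v$, and choose $\zeta_v\in\MF_{2^{d_v}}^*$ of order $o_v$. Since $d_v=O((B\log B)^k)=o(M)$, exhaustive search does this in time $2^{o(M)}$.

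Steps 2 and 3 are unchanged and give a word of length $n=O(B^{2k+k'+2})$. Thus $n^\eta=o(M)$, which again contradicts rETH.
\end{proof}

\section{Average-case complexity}
\label{se:average}

In this section $w$ is a uniformly random reduced word of length $n$ in $a,t,x$. Each letter after the first is uniform among the five letters that do not cancel its predecessor. An event is \emph{negligible} if its probability is $O(\exp(-n^\varepsilon))$ for some $\varepsilon>0$.

Balanced words are too common to be ignored. We show that the content $c$ of a balanced word almost always equals $1+z$, and that the distribution of $r(c)$ has a very thin tail.

\subsection{Exponent sums}

\begin{lemma}\label{le:sums}
The pair $(\sigma_t(w),\sigma_x(w))$ takes each value with probability $O(1/n)$, uniformly in the value. Outside a negligible event, $h\le n^{0.51}$ and $n^{1/4}\le m\le n^{0.51}$.
\end{lemma}

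\begin{proof}
Split $w$ into syllables, that is, maximal powers of one generator. Condition on the generators and lengths of the syllables. Their signs are then independent and uniform.

Given the preceding letters, two consecutive letters have the form $a^{\pm1}t^{\pm1}$ with probability bounded below, and likewise $a^{\pm1}x^{\pm1}$. So, outside a negligible event, there are $\Omega(n)$ $t$-syllables and $\Omega(n)$ $x$-syllables. Outside another negligible event, no syllable is longer than $n^{0.001}$.

A sum of $s$ positive integers with independent uniform signs takes each value with probability at most $s^{-1/2}$ \cite{Er45}. Applying this to the conditionally independent sums $\sigma_t(w)$ and $\sigma_x(w)$ proves the first claim. The squares of the syllable lengths add up to at most $n^{1.001}$, so Hoeffding's inequality and a union bound over prefixes give $h,m\le n^{0.51}$.

Finally, split the $x$-syllables into $\lfloor n^{1/3}\rfloor$ consecutive groups of size $\Omega(n^{2/3})$. If $m<n^{1/4}$, then the exponent sum of every group is less than $n^{1/4}$ in absolute value. These events are independent, and each has probability $O(n^{1/4-1/3})$.
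\end{proof}

\subsection{Special blocks}

Cut $w$ into consecutive blocks of $8$ letters, ignoring the remainder. Call a block \emph{special} if its last seven letters are
$$a\,u\,a\,v\,a,\qquad u\in\{xt,\ tx\},\quad v\in\{xt^{-1},\ t^{-1}x\}.$$
Given all preceding letters, a block is special with probability at least $5^{-7}$. The \emph{position} $(i,j)$ of a block is the value of $(\sigma_t,\sigma_x)$ on the prefix that ends with its first letter. We call $i$ its \emph{row} and $j$ its \emph{column}.

\begin{lemma}\label{le:special}
There is a constant $b>0$ such that, for each $\kappa\ge1$, the following holds with probability $1-O(n\exp(-b\kappa))$. Every interval of $\kappa$ integers in the range of $\sigma_t$ contains at least $b\kappa$ distinct rows of special blocks. Every such interval in the range of $\sigma_x$ contains at least $b\kappa$ distinct columns of special blocks.
\end{lemma}

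\begin{proof}
We treat rows, as columns are handled identically. We may assume $\kappa\ge210$. Put $L=\lfloor\kappa/50\rfloor$, and fix an interval $I\subseteq[-n,n]$ of $\kappa$ integers. Replacing $\sigma_t$ by $-\sigma_t$ if necessary, we may assume that $I$ contains $[s,s+20L+20]$ for some $s\ge0$.

For $1\le l\le L$, let $\tau_l$ be the first block such that the prefix preceding it has $\sigma_t\ge s+20l$. If $I$ lies in the range of $\sigma_t$, then all these blocks exist. The row of $\tau_l$ lies in $[s+20l-1,s+20l+8]$, so these rows are distinct and belong to $I$.

Whether a block is $\tau_l$ depends only on the letters before it. So each $\tau_l$ is special with conditional probability at least $5^{-7}$. By Chernoff's bound, the probability that all $\tau_l$ exist and fewer than $5^{-7}L/2$ of them are special is $\exp(-\Omega(L))$. Now sum over the $O(n)$ intervals $I$.
\end{proof}

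The \emph{skeleton} of $w$ records which blocks are special, together with all letters outside the subwords $u,v$ of those blocks. It determines the exponent sums, the two ranges, and the positions of the special blocks. Given the skeleton, all the subwords $u$ and $v$ are independent and uniform.

In a special block at $(i,j)$, changing $u$ adds $(1+z)z^iy^j$ to $D$, and changing $v$ adds $(1+z)z^iy^{j+1}$. Call the coefficients of $z^iy^j$ and $z^iy^{j+1}$ \emph{free}. We obtain the following.
\begin{itemize}
\item[$(*)$] Given the skeleton of a balanced word, the free coefficients of $D'=D/(1+z)$ are independent uniform bits, and the other coefficients are constant.
\end{itemize}

\begin{lemma}\label{le:typical}
Outside a negligible event, a balanced word has $D\ne0$, $c=1+z$ and $\Delta\le2n^{0.1}+1$.
\end{lemma}

\begin{proof}
Put $\kappa=\lfloor n^{0.1}\rfloor$. Fix a balanced skeleton for which $m\ge n^{1/4}$ and the conclusion of Lemma~\ref{le:special} holds. By $(*)$ the columns of $D'$ are independent. A column with a free coefficient vanishes with probability at most $1/2$. It is divisible by a given irreducible $g\ne z$ with probability at most $1/2$.

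Among the first $\kappa$ columns in the range of $\sigma_x$, at least $b\kappa$ have a free coefficient, and the same is true of the last $\kappa$. So, except with probability $2^{1-b\kappa}$, both groups contain a nonzero column. Then $\spn_yP\ge m-2\kappa$, which gives $\Delta\le2\kappa+1$.

If $D\ne0$ and $c\ne1+z$, then some irreducible $g\ne z$ divides all columns of $D'$. There are at most $n+1$ choices for the index of a nonzero column. Condition on that column, which leaves at most $n$ choices for $g$. Each of them divides all other columns with probability at most $2^{1-b\kappa}$. The total probability is negligible.
\end{proof}

\begin{lemma}\label{le:tail}
For large $n$ and $r\ge\log^3n$, the probability that $w$ is balanced, $D\ne0$ and $r(c)=r$ is at most $\exp(-\Omega(r^{3/2}))$.
\end{lemma}

\begin{proof}
Put $\kappa=\lfloor(r/2)^{3/2}\rfloor$. On the event in question, let $g$ be the product of an independent set of $r$ factors of $c$. Since $1+z$ is not among them, $g$ divides all columns of $D'$. By Lemma~\ref{le:independent}, $\kappa\le\deg g\le h$.

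So it suffices to consider balanced skeletons with $h\ge\kappa$. At a cost of $O(n\exp(-b\kappa))$ in probability, we may assume that the conclusion of Lemma~\ref{le:special} holds. Fix such a skeleton and an interval $I$ of $\kappa$ integers in the range of $\sigma_t$.

Choose the index $j_0$ of a nonzero column of $D'$, in at most $n+1$ ways, and condition on that column. There remain at most $n^r$ candidates for $g$. Fix one of degree at least $\kappa$. At least $b\kappa$ rows in $I$ contain two free coefficients. In each such row select one free coefficient outside column $j_0$, and condition on all unselected coefficients.

Two different assignments of the selected bits differ, in some column, by a nonzero polynomial of span less than $\kappa$. Such a polynomial is not divisible by $g$. Hence at most one assignment makes all columns divisible by $g$. The probability of our event is therefore at most
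$$O(n\exp(-b\kappa))+(n+1)\,n^r\,2^{-b\kappa}.$$
Since $r\log n\le r^{4/3}$, this is $\exp(-\Omega(r^{3/2}))$.
\end{proof}

\subsection{The expected running time}

\begin{proof}[Proof of Theorem~\ref{th:B}(b)]
Computing the exponent sums, $h$ and $m$ takes time $O(n)$. Apart from the call to Proposition~\ref{pr:finite}, the algorithm of Section~\ref{se:steps} always runs in polynomial time. For that part we may ignore negligible events, and so assume the bounds of Lemmas~\ref{le:sums} and~\ref{le:typical}.

The test in step (1) is reached only if $\sigma_x(w)$ is a nonzero divisor of $\sigma_t(w)$. There are $O(n^{0.51}\log n)$ such pairs of values, so this happens with probability $O(n^{-0.48})$. By \eqref{eq:cost} the test costs $\wO(n^{1.02})$. Step (2) is reached with probability $O(1/n)$ and costs $\wO(n^{1.73})$, including the evaluation of $Q(1,1)$ in step (3). Both contributions to the expected time are $o(n)$.

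Proposition~\ref{pr:finite} is called only when $c\ne1+z$, which is a negligible event. Calls with $r(c)<\log^3n$ cost $\exp(O(\log^4n))$, so they contribute $o(1)$. By Lemma~\ref{le:tail}, the remaining calls contribute at most
\[
\sum_{r\ge\log^3n}\exp\bigl(O(r^{4/3})-\Omega(r^{3/2})\bigr)=o(1).\qedhere
\]
\end{proof}

\section{Other lamplighter groups}
\label{se:lamps}

Let $A$ be a nontrivial finite abelian group, and view $A\wr\MZ$ as $A[z^\pm]\rtimes\MZ$. A change of generating set changes lengths by a bounded factor, so we use $t$ and the nonzero elements of $A$ as generators. Formula \eqref{eq:value} remains valid, now with $D=\den(w)\in\MZ[z^\pm,y^\pm]$ and $N\in A[z^\pm,y^\pm]$. The condition $D_\delta f=-N_\delta$ splits along the cyclic summands $\MZ_{p^s}$ of $A$. These rings may have zero divisors, so Proposition~\ref{pr:cases} needs a substitute.

\begin{lemma}\label{le:ring}
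Fix a prime power $p^s$. Let $D,N\in\MZ_{p^s}[z^\pm,y^\pm]$ have exponents in $[-n,n]$. There is a bound $L=O(n^2)$ and a polynomial-time algorithm that does one of the following:
\begin{itemize}
\item it correctly reports that $D_\delta\nmid N_\delta$ whenever $|\delta|>L$;
\item it finds polynomials $c(z)$ and $Q(z,y)$ over $\MZ_{p^{s'}}$, for some $s'\le s$, such that for $|\delta|>L$ we have $D_\delta\mid N_\delta$ if and only if $c\mid Q_\delta$.
\end{itemize}
In the second case $c$ is monic, $c(0)$ is a unit, and all exponents are $O(n)$.
\end{lemma}

\begin{proof}
For $|\delta|>2n$ the substitution $y=z^\delta$ does not merge monomials of $N$. So if $p^j$ divides $D$ but not $N$, the first alternative holds. If $D=N=0$, take $c=1$. Otherwise divide $D$ and $N$ by the largest power of $p$ that divides $D$, and decrease $s$ accordingly. We may thus assume $D\not\equiv0\pmod p$. Recall that a Laurent polynomial that is nonzero modulo $p$ is not a zero divisor modulo any power of $p$.

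Write $D=gP-pD''$, where $g$ is a monic lift of the content of $D$ modulo $p$, and $P$ is a lift of the primitive part. Put
$$U=\sum_{i=0}^{s-1}(gP)^{s-1-i}(pD'')^i,\qquad\Pi=P^s.$$
Then $DU=g^s\Pi$. For large $|\delta|$ both $U_\delta$ and $\Pi_\delta$ are nonzero modulo $p$, by Lemma~\ref{le:span}. Hence
$$D_\delta\mid N_\delta\iff g^s\Pi_\delta\mid(NU)_\delta.$$

Suppose that we have written $NU=\Pi Q'+p^iN'$ with $i<s$, which is trivial for $i=0$. If $|\delta|$ is large and $D_\delta\mid N_\delta$, then $\Pi_\delta f=p^iN'_\delta$ for some $f$. This forces $p^i\mid f$, and so $\Pi_\delta\mid N'_\delta$ modulo $p$. Now $\Pi$ is primitive modulo $p$. If $\Pi\nmid N'$ modulo $p$, then Lemma~\ref{le:remainder} gives the first alternative. Otherwise we divide $N'$ by $\Pi$ modulo $p$ and pass from $i$ to $i+1$.

After $s$ rounds we have $NU=\Pi Q$. Cancelling $\Pi_\delta$ gives the second alternative with $c=g^s$. Since $s$ is fixed, all exponents remain $O(n)$ and all thresholds for $|\delta|$ are $O(n^2)$.
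\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A} for $A\wr\MZ$]
Let $|w|=n$. Apply Lemma~\ref{le:ring} to each summand of $A$. For $|\delta|>L$, the condition $D_\delta\mid N_\delta$ has period $2^{O(n)}$ and can be checked by repeated squaring. For $|\delta|\le L$, it can be decided in polynomial time by applying the same lemma to the pair $(D_\delta,N_\delta)$, which does not involve $y$. So a solvable equation has a witness with $O(n)$ binary digits, and witnesses can be checked in polynomial time. Thus the problem is in $\NP$.

For hardness, choose $\beta\in A$ of prime order $p$. Take $c$ and $Q$ from Proposition~\ref{pr:encode}, lift their coefficients to $\{0,\dots,p-1\}$, and apply Lemma~\ref{le:realize} with $\beta$ in place of $a$. Multiplication by a monic polynomial is injective on $A[z^\pm]$. So the resulting equation is solvable if and only if
$$cf=-Q_\delta\beta\quad\text{for some }\delta\in\MZ\text{ and }f\in A[z^\pm].$$
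This certainly holds if $c\mid Q_\delta$ in $\MZ_p[z^\pm]$ for some $\delta$. Conversely, it implies $c\cdot pf=0$, hence $pf=0$. So the coefficients of $f$ lie in the $\MZ_p$-vector space of elements of $A$ killed by $p$. Applying a linear functional that sends $\beta$ to $1$ gives $c\mid Q_\delta$ in $\MZ_p[z^\pm]$. Therefore the equation is solvable exactly when the graph is $3$-colourable.
\end{proof}

\end{document}
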